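\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
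\newcommand{\tp}{^{\intercal}}
\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\brkt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of sharp edge universality]{A short proof of sharp edge universality for deformed non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a large real or complex matrix with independent entries and let $A$ be deterministic. Campbell, Cipolloni, Erd\H{o}s and Ji showed that $A+X$ has Ginibre correlation functions at the sharp edges of its spectrum. We give a short proof of this theorem, with a polynomial rate, that uses neither the matrix Dyson equation nor an a priori local law. The proof also removes their connectivity assumption on the edge point.
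\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $X$ be an $N\times N$ matrix with independent centered entries of variance $1/N$, and let $A$ be a bounded deterministic matrix, not necessarily normal. Away from the spectrum of $A$, the edge of the spectrum of $A+X$ is the level set $N^{-1}\Tr|A-z|^{-2}=1$. An edge point is called \emph{sharp} if this function of $z$ has nonzero gradient there. The main theorem of Campbell, Cipolloni, Erd\H{o}s and Ji \cite{CCEJ} says that near such a point the rescaled eigenvalues have the correlation functions of the Ginibre ensemble of the same symmetry class, up to an error $N^{-c}$.

We reprove this as Theorem \ref{thm:main}, for real and complex matrices and at every distance from the real axis. In \cite{CCEJ} the edge point must also be connected to infinity through points where $(A-z)^{-1}$ is bounded and the gradient does not degenerate. We do not need this condition. The results of \cite{CCEJ} on outliers and clusters are not considered here.

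\subsection{History and related results}
The Ginibre correlation functions were computed in \cite{Gin} in the complex case and in \cite{BS,FN} in the real case. For $A=0$, Tao and Vu \cite{TV15} proved universality when four moments match the Gaussian ones, and Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES21} removed this condition at the edge. The edges of the deformed model were classified in \cite{EJ}. Liu and Zhang \cite{LZ} treated sharp edges by exact formulas when $X$ is complex Gaussian and $A$ is normal with finitely many distinct eigenvalues. Critical edges are studied in \cite{CEJ}.

For general $A$ and $X$ the only proof we know is that of \cite{CCEJ}. It first establishes an optimal local law at the cusp of the Hermitized model, by alternating a characteristic flow and a Green function comparison many times. It then replaces $X$ by a Gaussian matrix. Finally, following an idea of Lee and Schnelli \cite{LS}, it moves the deformation to a scalar along a path of sharp edges, and checks by explicit expansion that the leading terms of the time derivative cancel.

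\subsection{About the proofs}
We keep the two comparisons of \cite{CCEJ}, and their idea of carrying a bound on small singular values along the path. Three things are new.

\emph{A chain rule replaces the cancellations.} We add a few unused rows and columns to the Gaussian matrix. Rotating a deterministic vector into one of them gives an exact identity, Lemma \ref{lem:rot}. By this identity, the time derivative of an observable along any path is a linear combination of derivatives of traces of words of length at most four, up to a negligible error. So it is enough to keep these traces almost constant, and a direct sum of the two models and a scalar block does this. The same identity gives the bounds on Gaussian resolvent entries.

\emph{Cutoffs replace the local law.} The resolvent bounds that we need are built into the observable as smooth cutoffs, so they hold wherever a derivative is taken. The comparison itself then shows that the cutoffs are rarely active.

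\emph{One point outside the spectrum gives the a priori bound.} To control moments of the number of eigenvalues we use Jensen's formula, an exact second moment, and a lower bound on the determinant at a single point just outside the spectrum.

The only random matrix result that we quote is a tail bound for the least singular value of the undeformed Ginibre ensemble (Theorem \ref{thm:CES}), which is also an input of \cite{CCEJ}.

Several devices are borrowed. Random sampling in Girko's formula is from \cite{TV15}, and cutoffs inside a Lindeberg exchange go back to \cite{TV11}. The interpolation of Section \ref{sec:iid}, and the idea of a self-improving comparison, are from \cite{KY}. Orthogonality of minors is used as in \cite{BZ,BCG}; see \cite{HS} for a recent use of second moments on the global scale. Lemma \ref{lem:ito} is an elementary instance of the flow method of \cite{HL} and \cite{CCEJ}. Lemma \ref{lem:rot} is a Schwinger--Dyson identity for the orthogonal group, and the role of cyclic products over distinct indices is familiar from \cite{CMSS}. In the real case, the parameter $\vartheta$ below, the division into two regimes, and the self-consistent bound on terms with transposes are adapted from \cite{CCEJ}.

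\subsection{Notation}
We write $\brkt{\cdot}$ for the normalized trace, $|Y|^2=Y^*Y$, $[m]=\{1,\dots,m\}$, $D_r=\{w\in\C:|w|\le r\}$, and
\[
\caH(Y)=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.
\]
The projections onto the two blocks of coordinates, which we call \emph{sides}, are $P_1$ and $P_2$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants independent of $N$, and $N$ is always large. An event holds \emph{with very high probability} if its complement has probability $O(N^{-D})$ for every $D$. We fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$.

\section{Model and Main Results}

\begin{defn}\label{def:X}
Let $\bbF\in\{\R,\C\}$. An \emph{IID matrix} $X\in\bbF^{N\times N}$ has independent entries with $\E X_{ab}=0$, $\E|X_{ab}|^2=1/N$ and $\E|\sqrt N X_{ab}|^p\le c_p$ for all $p$. If $\bbF=\C$ we also require $\E X_{ab}^2=0$. The entries may have different laws. If they are Gaussian, $X$ is a \emph{Ginibre matrix}.
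\end{defn}

For $A\in\bbF^{N\times N}$ and $z_0\in\C$ put
\[
R=(A-z_0)^{-1},\qquad I_3=\brkt{R^2R^*},\qquad I_4=\brkt{(RR^*)^2},\qquad \gamma=-I_3I_4^{-1/2},\qquad y_0=\im z_0 .
\]

\begin{assump}\label{ass:edge}
For a constant $K$ we have $\|A\|\le K$, $\|R\|\le K$, $\brkt{RR^*}=1$ and $|I_3|\ge 1/K$.
\end{assump}

We then call $(N,A,z_0)$ a \emph{sharp edge}. Note that $|z_0|\le K+1$ and $|\gamma|\asymp I_4\asymp1$. Let $\zeta_1,\dots,\zeta_N$ be the eigenvalues of $\sqrt N\gamma(A+X-z_0)$, and let $\xi=\sum_i\delta_{\zeta_i}$. The correlation functions $p_k^{(N)}$ are the measures on $\C^k$ defined by
\[
\int f\,p_k^{(N)}=\E\sum_{i_1,\dots,i_k\text{ distinct}}f(\zeta_{i_1},\dots,\zeta_{i_k}).
\]
If $|z|=1$, then $(n,0,z)$ is a sharp edge with $\gamma=1/z$. We write $p^{\Gin,n}_{z,k}$ for its correlation functions when the random matrix is Ginibre over $\bbF$.

\subsection{Universality at the sharp edges}
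Fix $\frc\in(0,1/8]$.

\begin{thm}[Sharp edge universality]\label{thm:main}
Let $X$ be an IID matrix and let $(N,A,z_0)$ be a sharp edge. Choose $z_1$ on the unit circle with
\[
\im z_1=\min(|\gamma|,1/|y_0|)\,y_0,\qquad \re z_1\cdot\re\gamma\ge0 .
\]
There is $c>0$ such that for every $k$ and every $f\in C_c^\infty(\C^k)$,
\begin{equation}\label{eq:main}
\int f\,\big[p_k^{(N)}-p^{\Gin,N}_{z_1,k}\big]=O(N^{-c}).
\end{equation}
Moreover, \eqref{eq:main} holds with $p^{\Gin,N}_{z_1,k}$ replaced by the limit $\lim_{n\to\infty}p^{\Gin,n}_{z^{(n)},k}$. Here the points $z^{(n)}$, $n\ge N$, lie on the unit circle in one closed quadrant containing $z_1$, and $\sqrt n\im z^{(n)}=\sqrt N\im z_1$. If $\bbF=\C$ or $|y_0|\ge N^{-1/2+\frc}$, one may instead take $z^{(n)}=z_1$. All constants depend only on $k,f,K,\frc$ and $(c_p)$.
\end{thm}

\begin{rem}
The limits are the Ginibre edge correlation functions of \cite{Gin,BS,FN}. The statement makes two conventions explicit, both of which matter only for real matrices near the real axis. The rescaled distance to the axis is kept fixed in the limit. The sign of $\re z_1$ is prescribed, because the opposite sign gives the complex conjugate point process.
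\end{rem}

\subsection{Organization of the proof}
Section \ref{sec:prelim} collects elementary facts. Section \ref{sec:main} deduces Theorem \ref{thm:main} from three propositions: a comparison of two Gaussian models, a comparison of IID and Gaussian entries, and an a priori bound. They are proved in Sections \ref{sec:gauss}, \ref{sec:iid} and \ref{sec:apriori}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Deterministic traces}
For $|w|\le N^{1/10}$ set
\[
A_w=A-z_0-\frac{w}{\gamma\sqrt N},\qquad R(w)=A_w^{-1}=R+\frac{wR^2}{\gamma\sqrt N}+O\Big(\frac{|w|^2}N\Big).
\]
The definition of $\gamma$ gives
\begin{equation}\label{eq:pure}
\sqrt{N/I_4}\,\big(1-\brkt{R(w_1)R(w_2)^*}\big)=w_1+\overline{w}_2+O\big(N^{-1/2}(|w_1|^2+|w_2|^2)\big).
\end{equation}
When $\bbF=\R$ we also need
\[
\vartheta(w_1,w_2)=\sqrt{N/I_4}\,\big(1-\brkt{R(w_1)R(w_2)\tp}\big),\qquad\vartheta=\vartheta(0,0).
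\]
Since $A$ is real, $R-\overline R=2\ii y_0R\overline R$ and $R\tp-R^*=2\ii y_0R\tp R^*$. Hence $\im\gamma=O(|y_0|)$ and $1-\brkt{RR\tp}=-2\ii y_0\overline{I_3}+O(y_0^2)$. Also $\re(1-\brkt{RR\tp})=\frac12\brkt{|R-\overline R|^2}\asymp y_0^2$. For bounded $w_1,w_2$ we obtain
\begin{equation}\label{eq:theta}
\begin{gathered}
\vartheta=2\ii\sqrt N y_0\re\gamma+O(\sqrt Ny_0^2),\qquad \re\vartheta\asymp\sqrt Ny_0^2,\\
\vartheta(w_1,w_2)=\vartheta+w_1+w_2+O(|y_0|+N^{-1/2}).
\end{gathered}
\end{equation}

We will compare two sharp edges, and we mark all objects of the second one with a prime.

\begin{defn}\label{def:comp}
Two sharp edges with $N\le N'\le2N$ are \emph{compatible} if $\bbF=\C$, or if $\bbF=\R$ and one of the following holds.
\begin{itemize}
\item[(near)] $|y_0|+|y_0'|\lesssim N^{-3/8}$ and $\sqrt Ny_0\re\gamma=\sqrt{N'}y_0'\re\gamma'+O(N^{-1/4})$.
\item[(far)] $|y_0|\asymp|y_0'|\gtrsim N^{-1/2+\frc}$ and $(y_0\re\gamma)(y_0'\re\gamma')\ge0$.
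\end{itemize}
\end{defn}

\begin{lem}\label{lem:comp}
In the near case, $\vartheta(w_1,w_2)-\vartheta'(w_1,w_2)=O(N^{-1/4})$ for bounded $w_1,w_2$. In the far case, every convex combination of $\vartheta$ and $\vartheta'$ has modulus $\asymp\sqrt N|y_0|$.
\end{lem}
\begin{proof}
Both claims follow from \eqref{eq:theta}. For the lower bound in the far case, use imaginary parts if $|y_0|$ is below a small constant, so that $|\re\gamma|\asymp|\re\gamma'|\asymp1$. Otherwise use real parts.
\end{proof}

\subsection{Log-determinants}
Throughout, $\delta>0$ is a constant that is small enough in terms of $\frc$, and $\eta\asymp N^{-3/4-\delta}$. Let $\lambda_1\le\dots\le\lambda_N$ be the singular values of $A_w+X$. Define
\begin{gather*}
L(w,s)=\log\frac{\det(|A_w+X|^2+s^2)}{\det(|A_w|^2+s^2)},\qquad u(w)=L(w,0)=\log|\det(1+R(w)X)|^2,\\
U(w)=L(w,2\eta)-L(w,\eta),\qquad \caN(w)=\sum_i\frac{\eta^2}{\lambda_i^2+\eta^2}.
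\end{gather*}
Girko's formula reads $\Delta u=4\pi\xi$. Let $x_i\in[0,1]$ be the summands of $\caN$. Up to errors $O(N\eta^2)$ from the denominator, $U$ equals $\sum\log(1+3x_i)$ and $L(w,\eta)-u$ equals $-\sum\log(1-x_i)$. Therefore
\begin{equation}\label{eq:UN}
\caN-O(N^{-1/2})\le U\le3\caN,\qquad\text{and}\qquad |L(w,\eta)-u|\lesssim\caN+N^{-1/2}\quad\text{if }\caN\le1/2 .
\end{equation}
The only property of $A_w$ used here is $\|A_w^{-1}\|\lesssim1$.

\begin{lem}\label{lem:second}
For $|w|\le N^{1/10}$ and $0\le s\le N^{-3/4}$ we have $\E e^{L(w,s)}\lesssim\sqrt Ne^{C|w|^2}$.
\end{lem}
\begin{proof}
Let $Z$ have independent centered entries of variance $\sigma$. In the expansion $\det(1+BZ)=\sum_{|I|=|J|}\det B_{IJ}\det Z_{JI}$ the minors of $Z$ are orthogonal in $L^2$. Write $\mathsf e_r$ for the $r$th elementary symmetric function of the eigenvalues. By the Cauchy--Binet formula and Maclaurin's inequality,
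\begin{equation}\label{eq:minors}
\E|\det(1+BZ)|^2=\sum_r r!\,\sigma^r\mathsf e_r(|B|^2)\le\sum_r(\sigma\Tr|B|^2)^re^{-r(r-1)/(2N)}.
\end{equation}
Take $\sigma=s^2$. As $r!\ge1$, the equality in \eqref{eq:minors} gives $\det(|Y|^2+s^2)\le\E|\det(Y+Z)|^2$ for invertible $Y$, and hence for all $Y$. Thus $\E e^{L(w,s)}\le\E|\det(1+R(w)(X+Z))|^2$, with $Z$ independent of $X$. Now apply \eqref{eq:minors} to $X+Z$, noting that $(N^{-1}+s^2)\Tr|R(w)|^2\le1+C(1+|w|)/\sqrt N$.
\end{proof}

The following is the edge case of \cite[Corollary 2.4]{CES20}.

\begin{thm}[Cipolloni--Erd\H{o}s--Schr\"oder]\label{thm:CES}
Let $X$ be a real or complex Ginibre matrix and let $\big||z|^2-1\big|\le CN^{-1/2}$. Uniformly in $z$ and in $0<x\le1$, the least singular value of $X-z$ is at most $xN^{-3/4}$ with probability $O(x)$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $\varrho>0$. We first reduce to products of linear statistics $\xi(g)=\sum_ig(\zeta_i)$.

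\begin{thm}\label{thm:prod}
Let $(N,A,z_0)$ and $(N',0,z_0')$ be compatible, let $X$ be IID and let $X'$ be Ginibre. For smooth real $g_1,\dots,g_k$ supported in $D_\varrho$ with $\|g_l\|_{C^2}\le1$,
\[
\E\prod_{l=1}^k\xi(g_l)=\E\prod_{l=1}^k\xi'(g_l)+O(N^{-\delta/32}).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By inclusion--exclusion, the sum of $\prod_lg_l(\zeta_{i_l})$ over distinct indices is a polynomial in linear statistics of products of the $g_l$. Expand a general $f$ in a Fourier series on a large box and multiply by a product cutoff. This writes $f$ as a sum of product functions with rapidly decaying coefficients and polynomially growing $C^2$ norms. So Theorem \ref{thm:prod} implies that the integrals of $f$ against the two $k$-point functions differ by $O(N^{-\delta/32})$.

The edges $(N,A,z_0)$ and $(N,0,z_1)$ are compatible. Indeed, $\re\gamma'=\re z_1$, so in the real case they are in the far case if $|y_0|\ge N^{-3/8}$. Otherwise $\im z_1\re z_1=y_0\re\gamma+O(|y_0|^3)$, and they are in the near case. This proves \eqref{eq:main}. Likewise $(n,0,z^{(n)})$ and $(n',0,z^{(n')})$ are compatible for $N\le n\le n'\le2n$, for either permitted choice of $z^{(n)}$. Summing the errors $O(n^{-\delta/32})$ over dyadic $n$ shows that the limit exists and is approached at the claimed rate.
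\end{proof}

Given $m\le N^\delta$ points $w_1,\dots,w_m$, put $J=[m]\times\{1,2\}$ and $\bL=(L(w_i,\nu\eta))_{(i,\nu)\in J}$.

\begin{defn}
A smooth $F:\R^J\to\R$ is \emph{regular} if, for every $r\ge0$, its partial derivatives of order $r$ are bounded by $C_rN^{r\delta}$, and if $F(\ell)=0$ unless $\ell_{i2}-\ell_{i1}\le2$ for all $i$. It is \emph{admissible} if, in addition, $F(\ell)=0$ unless $\ell_{i2}-\ell_{i1}\le1$ for all $i$, and $F$ does not change when one number is added to all coordinates.
\end{defn}

The first two propositions below are uniform in admissible $F$ and in $w_1,\dots,w_m\in D_\varrho$.

\begin{prop}\label{prop:gauss}
Consider two compatible edges, with $X$ and $X'$ Ginibre. There are $\eta,\eta'\asymp N^{-3/4-\delta}$, depending only on $\delta$ and the two edges, such that $\E F(\bL)=\E F(\bL')+O(N^{-\delta})$.
\end{prop}

\begin{prop}\label{prop:iid}
Let $X$ be IID, and let $\bL^{\Gin}$ be defined like $\bL$ with a Ginibre matrix in place of $X$. There is a $[0,1]$-valued function $\Xi$ of $X$ and the $w_i$, not depending on $F$, such that $\E[\Xi F(\bL)]=\E F(\bL^{\Gin})+O(N^{-\delta})$.
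\end{prop}

\begin{prop}\label{prop:apriori}
Let $X$ be IID. For every $\epsilon>0$ we have $\xi(D_\varrho)+\|u\|_{L^2(D_\varrho)}\le N^\epsilon$ with very high probability.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
Let $\epsilon=\delta/(32k+32)$ and $m=\lceil N^{\delta/8}\rceil$. Take $w_1,\dots,w_m$ uniform in $D_\varrho$, independent of each other and of the matrices. Expectations now include these points.

\emph{Step 1: the cutoff is rarely active.} Consider the Ginibre model at one point $w_i$, and let $s=(N')^{-3/4}$. By Lemma \ref{lem:second}, Proposition \ref{prop:apriori}, Theorem \ref{thm:CES} and Markov's inequality, with probability $1-O(N^{-\delta/4})$ we have
\[
L'(w_i,s)\le N^{\delta/4},\qquad|u'(w_i)|\le N^{\delta/4},\qquad\lambda_1'\ge N^{-\delta/4}s .
\]
Since $x\le(1+x)\log(1+x)$ for $x\ge0$, on this event
\[
\caN'(w_i)\lesssim N^{-2\delta}\sum_a\frac{s^2}{\lambda_a'^2}\lesssim N^{-3\delta/2}\sum_a\log\Big(1+\frac{s^2}{\lambda_a'^2}\Big)\le N^{-3\delta/2}\big(L'(w_i,s)-u'(w_i)+1\big)\lesssim N^{-\delta}.
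\]
The function $F_0(\ell)=\prod_i\chi(N^{\delta/2}(\ell_{i2}-\ell_{i1}))$ is admissible. By \eqref{eq:UN} and a union bound, $\E F_0(\bL')=1-O(N^{-\delta/8})$. Propositions \ref{prop:gauss} and \ref{prop:iid} now give
\begin{equation}\label{eq:rare}
\E[\Xi F_0(\bL)]=1-O(N^{-\delta/8}).
\end{equation}

\emph{Step 2: sampling.} For $x\in\R^m$ with average $\bar x$, let $S_l(x)=\frac{\varrho^2}{4m}\sum_i\Delta g_l(w_i)(x_i-\bar x)$. We have $\xi(g_l)=\frac1{4\pi}\int u\,\Delta g_l$ and $\int\Delta g_l=0$. So on the event of Proposition \ref{prop:apriori}, the variance bound for independent samples gives
\begin{equation}\label{eq:MC}
\E_{w_1,\dots,w_m}\big|S_l(u(w_1),\dots,u(w_m))-\xi(g_l)\big|\lesssim N^\epsilon m^{-1/2}.
\end{equation}
If $F_0(\bL)\ne0$, then \eqref{eq:UN} lets us replace each $u(w_i)$ by $L(w_i,\eta)$ with an error $O(N^{-\delta/2})$.

\emph{Step 3: comparison.} Let $\Theta(x)=\prod_{l\le k}x_l\,\chi(x_l^2/(2N^{2\epsilon}))$. This function and its derivatives are $O(N^{k\epsilon})$, so
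\[
F(\ell)=N^{-k\epsilon}\,\Theta\big(S_1(\ell_{\cdot1}),\dots,S_k(\ell_{\cdot1})\big)F_0(\ell)
\]
is admissible. We always have $|\xi(g_l)|\le N$, and with very high probability $\prod_l\xi(g_l)=\Theta(\xi(g_1),\dots,\xi(g_k))$. By \eqref{eq:rare} and \eqref{eq:MC},
\[
\E\prod_l\xi(g_l)=N^{k\epsilon}\,\E[\Xi F(\bL)]+O(N^{(k+1)\epsilon-\delta/16}).
\]
The same holds for the primed model, with $\Xi$ replaced by $1$. Propositions \ref{prop:gauss} and \ref{prop:iid}, applied to $F$, complete the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:gauss}}\label{sec:gauss}

In this section $O_*(x)$ means $O(N^{C\delta}x)$ with an absolute constant $C$, and $\Psi=N^{-1/4+\delta}$.

\subsection{General framework}\label{sec:frame}
Let $n\asymp N$, $\sigma\asymp1/N$ and $\eta\asymp N^{-3/4-\delta}$. Let $B_1,\dots,B_m$ be invertible complex $n\times n$ matrices with $\|B_i\|\lesssim1$. Their inverses need not be bounded. For $j=(i,\nu)\in J$ put $B_j=B_i$, $\eta_j=\nu\eta$ and
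\begin{equation}\label{eq:M}
M_j=\big(\caH(B_j^{-1})-\ii\eta_j\big)^{-1}=\frac{\caH(B_j^*)}{1-\ii\eta_j\caH(B_j^*)}=\begin{pmatrix}\ii\eta_jB_j^*B_j&B_j^*\\B_j&\ii\eta_jB_jB_j^*\end{pmatrix}+O(\eta^2).
\end{equation}
To the $n$ \emph{main} coordinates on each side we add a bounded number of \emph{spare} coordinates, as many as the argument requires. We extend $M_j$ by zero. Let $W=\caH(X)$, where $X$ is a Ginibre matrix of the enlarged size, rescaled so that its entries have variance $\sigma$. Define
\[
L_j=\log\det(1+M_jW),\qquad T_j=W(1+M_jW)^{-1},\qquad G_j=(1+M_jW)^{-1}M_j .
\]
Then
\begin{equation}\label{eq:TG}
T_j=W-WG_jW=(1-T_jM_j)W,\qquad G_j=M_j-M_jT_jM_j .
\end{equation}
The quantities $L_j$ and $G_j$ depend only on the main block $X_{\rm main}$. Indeed, $L_j$ is $L(w_i,\nu\eta)$ with $A_{w_i}$ replaced by $B_j^{-1}$, and $G_j$ is $(\caH(B_j^{-1}+X_{\rm main})-\ii\eta_j)^{-1}$ extended by zero. We again write $\bL=(L_j)_{j\in J}$.

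A \emph{monomial} of degree $r$ is an expression $F(\bL)\prod_{l=1}^ry_l\tp T_{j_l}x_l$ with $F$ regular. The $2r$ positions of the vectors are its \emph{slots}. Each slot holds either a spare basis vector or a \emph{main vector}, that is, a deterministic complex vector supported on the main coordinates.

Let $\partial_j(x,y)$ denote differentiation with respect to $M_j$ in the direction $xy\tp$. It acts on such expressions through the Leibniz rule, the chain rule for $F$, and
\[
\partial_j(x,y)L_j=y\tp T_jx,\qquad\partial_j(x,y)T_j=-T_jxy\tp T_j .
\]
These derivations commute. To treat transposes on the same footing, we use \emph{labels} $\alpha=(j,\pm)$ with
\[
M_{(j,+)}=M_j,\quad M_{(j,-)}=M_j\tp,\qquad\partial_{(j,+)}(x,y)=\partial_j(x,y),\quad\partial_{(j,-)}(x,y)=\partial_j(y,x).
\]

\begin{lem}[Rotation identity]\label{lem:rot}
Let $Q$ be a monomial, or an iterated derivative $\prod_l\partial_{\alpha_l}(x_l,y_l)F(\bL)$. Suppose that one slot holds a main vector $v$ supported on one side. Let $e$ be a spare basis vector on that side which does not occur in $Q$. Then
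\begin{equation}\label{eq:rot}
\E Q=\sum_x(v\tp x)\,\E Q[v,x\to e]+\sum_\alpha\E\,\partial_\alpha(M_\alpha v,e)\,Q[v\to e].
\end{equation}
Here $x$ runs over the other slots, and the brackets list the slots whose content is replaced by $e$.
\end{lem}
\begin{proof}
By linearity we may assume that $Q$ is a monomial and $v$ is real. Let $\Omega=ev\tp-ve\tp$ and $V=\exp(t\Omega)$. The matrix $V$ is orthogonal and preserves the sides, so $V\tp WV$ has the same law as $W$, for both fields. Substituting $V\tp WV$ for $W$ in a monomial is the same as replacing each $M_j$ by $VM_jV\tp$ and each slot vector $x$ by $Vx$.

Apply this to $\E Q[v\to e]$ and differentiate at $t=0$. This is allowed because $\|T_j\|\le\|W\|+\|W\|^2/\eta$. We have $\Omega e=-v$, and $\Omega x=(v\tp x)e$ for the other slots. Also $[\Omega,M_j]=(M_jv)e\tp+e(M_j\tp v)\tp$. The vanishing of the derivative is exactly \eqref{eq:rot}.
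\end{proof}

\begin{lem}\label{lem:size}
If $Q$ is a monomial of degree $r$ whose main vectors have norm $O(1)$, then $|\E Q|\lesssim\Psi^r$.
\end{lem}
\begin{proof}
On the support of $F$, \eqref{eq:UN} gives $\caN\lesssim1$ at each point. Hence $\|G_j\|_{\HS}$, $|\Tr P_1G_j|$ and $|\Tr P_2G_j|$ are $O(1/\eta)$. For spare $e,e'$ we have
\[
e\tp T_je'=e\tp We'-(We)^*G_j(We').
\]
The last term is a quadratic or bilinear form in Gaussian vectors that are independent of the main block. Conditionally on that block, every $L^p$ norm of $e\tp T_je'$ is therefore $O(\sigma^{1/2}+\sigma/\eta)=O(\Psi)$. Every other factor $y\tp T_jx$ has $L^p$ norms $O(N)$. If $Q$ has $s$ main slots, H\"older's inequality gives
\begin{equation}\label{eq:crude}
|\E Q|\lesssim N^s\Psi^{r-s}.
\end{equation}
This settles the case $s=0$.

We continue by induction on $s$. Split one main vector into its two sides and apply \eqref{eq:rot}. The first sum consists of monomials of degree $r$ with $s-2$ main slots, so it is $O(\Psi^r)$. The second consists of $O(N^\delta)$ monomials of degree $r+1$ with $s$ main slots. Their coefficients are $O(N^\delta)$, because $N^{-\delta}\partial F/\partial\ell_j$ is regular. Treat these monomials in the same way, and use \eqref{eq:crude} after $d$ rounds:
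\[
|\E Q|\lesssim\Psi^r\sum_{l<d}(N^{2\delta}\Psi)^l+(N^{2\delta}\Psi)^dN^s\Psi^{r-s}.
\]
A large constant $d$ gives the claim.
\end{proof}

\begin{cor}\label{cor:entry}
With very high probability the following holds for all $j=(i,\nu)\in J$. If $L_{i2}-L_{i1}\le1$, then all entries of $G_j-M_j$ have modulus at most $N^{-0.24}$.
\end{cor}
\begin{proof}
By \eqref{eq:TG}, each entry equals $y\tp T_jx$ with bounded main vectors. So does its complex conjugate, because $T_j^*=-(P_1-P_2)T_j(P_1-P_2)$. Lemma \ref{lem:size}, applied to the single point $i$, gives $\E\,\chi((L_{i2}-L_{i1})/2)\,|y\tp T_jx|^{2p}\lesssim\Psi^{2p}$ for every $p$. Conclude by Markov's inequality and a union bound.
\end{proof}

\subsection{A chain rule}
From now on $F$ is admissible. A \emph{word} of length $r$ is a sequence $\ba=((\alpha_1,s_1),\dots,(\alpha_r,s_r))$ of labels and sides. Choose distinct spare basis vectors $e_l$ on side $s_l$, put $e_0=e_r$, and define
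\[
\tau_{\ba}=\Tr\big(P_{s_r}M_{\alpha_r}\cdots P_{s_1}M_{\alpha_1}\big),\qquad C_{\ba}=\E\prod_{l=1}^r\partial_{\alpha_l}(e_l,e_{l-1})\,F(\bL).
\]
Both are invariant under cyclic shifts of $\ba$. We call $\ba$ \emph{alternating} if its sides alternate cyclically, so that $r$ is even. We call it \emph{pure} if all its labels have the same sign, and \emph{mixed} otherwise. Let $\mathcal W_r$ be the set of alternating words of length $r$, and put
\[
q_{\ba}=\sigma^{-1}-\tau_{\ba}\qquad(\ba\in\mathcal W_2).
\]

Cutting the cycle at $e_r$ defines a linear functional $\caO_{\ba}$ on matrices supported on the main coordinates:
\[
\caO_{\ba}(vy\tp)=\E\,\partial_{\alpha_r}(P_{s_r}v,e_{r-1})\,\partial_{\alpha_{r-1}}(e_{r-1},e_{r-2})\cdots\partial_{\alpha_1}(e_1,y)F(\bL).
\]
For $r=1$ the right side means $\E\,\partial_{\alpha_1}(P_{s_1}v,y)F(\bL)$. Write $\ba(\alpha,s)$ for the word $\ba$ with one letter appended. Lemma \ref{lem:rot}, applied to the slot $P_{s_r}v$, says that
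\begin{equation}\label{eq:rec}
\caO_{\ba}(D)=\Tr(P_{s_r}D)\,C_{\ba}+\sum_{\alpha,s}\caO_{\ba(\alpha,s)}(M_\alpha P_{s_r}D).
\end{equation}
For $r\le6$, Lemma \ref{lem:size} gives
\begin{equation}\label{eq:sizes}
C_{\ba}=O_*(N^{-r/4}),\qquad\caO_{\ba}(D)=O_*(N^{1-r/4}\|D\|).
\end{equation}

\begin{lem}[Chain rule]\label{lem:chain}
Let $B_i$ and $\sigma$ depend smoothly on $t$, with $\|\dot B_i\|\lesssim1$ and $|\dot\sigma|\lesssim\sigma$, and let $\eta=\sigma N^{1/4-\delta}$. Suppose that $\frac{\dd}{\dd t}(\sigma\Tr|B_i|^2)=O(N^{-1/2})$ for all $i$. Then
\begin{equation}\label{eq:chain}
\frac{\dd}{\dd t}\E F(\bL)=-\frac14\sum_{\ba\in\mathcal W_2}C_{\ba}\dot q_{\ba}+\frac18\sum_{\ba\in\mathcal W_4}C_{\ba}\dot\tau_{\ba}+O_*(N^{-1/4}).
\end{equation}
\end{lem}
\begin{proof}
The motion of the $M_j$ contributes $\frac12\sum_{\alpha,s}\caO_{(\alpha,s)}(\dot M_\alpha)$. Apply \eqref{eq:rec} four times and bound the remainder by \eqref{eq:sizes}. Up to $O_*(N^{-1/4})$, the result is
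\[
\frac12\sum_{r\le4}\sum_{|\ba|=r}C_{\ba}\Tr\big(P_{s_r}M_{\alpha_r}\cdots P_{s_2}M_{\alpha_2}P_{s_1}\dot M_{\alpha_1}\big)=\sum_{r\le4}\frac1{2r}\sum_{|\ba|=r}C_{\ba}\dot\tau_{\ba},
\]
where we used the cyclic invariance of $C_{\ba}$. For $r=1$ we have $\tau_{\ba}=\ii\nu N^{1/4-\delta}\sigma\Tr|B_i|^2+O(N\eta^2)$ by \eqref{eq:M}, and the error obeys the same bound after differentiation. Hence $\dot\tau_{\ba}=O(N^{-1/4})$. A non-alternating word with $r\ge2$ involves a diagonal block of some $M_\alpha$, so $C_{\ba}\dot\tau_{\ba}=O_*(N^{-1/2}\cdot N\eta)=O_*(N^{-1/4})$. Thus only $\mathcal W_2$ and $\mathcal W_4$ remain.

It remains to show that, for fixed $M_j$,
\begin{equation}\label{eq:heat}
\sigma^2\partial_\sigma\E F(\bL)=\frac14\sum_{\ba\in\mathcal W_2}C_{\ba}.
\end{equation}
Let $e_1,e_2$ be spare basis vectors on sides $1$ and $2$, and add $\varepsilon(e_1e_2\tp+e_2e_1\tp)$ to every $M_j$. By definition, the second derivative of $F(\bL)$ at $\varepsilon=0$ has expectation $\frac12\sum_{\mathcal W_2}C_{\ba}$.

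We compute it in another way. Let $x$ and $y\tp$ be the main parts of column $e_2$ and row $e_1$ of $X$, and let $x_0$ be their common spare entry. By the Schur complement formula, the perturbation adds $\log|1+\varepsilon x_0|^2$ to every $L_j$ and replaces $X_{\rm main}$ by $X_{\rm main}-\varepsilon xy\tp/(1+\varepsilon x_0)$. The common summand does not affect $F$. The matrices $xy\tp$ and $x_0xy\tp$ are centered and independent of $X_{\rm main}$, and $xy\tp$ has the covariance of a Gaussian matrix with entries of variance $\sigma^2$. By the heat equation, the expected second derivative is $2\sigma^2\partial_\sigma\E F(\bL)$. This proves \eqref{eq:heat}.
\end{proof}

\subsection{Deterministic flow}
Choose $a_0,a_1,a_2$ with $a_0^2+a_1^2=1$ and $a_0^4+a_1^4+a_2^4=1$ as follows:
\[
(a_0,a_1,a_2)=\frac{\big((1-t)^2,\ t^2,\ 2^{1/4}t(1-t)\big)}{\sqrt{(1-t)^4+t^4}},\qquad t\in[0,1].
\]
Let $b=I_4^{-1/4}$ and $b'=(N/(N'I_4'))^{1/4}$, so that $\Tr|bR|^4=\Tr|b'R'|^4=N$. With $n=2N+N'$ and $\eta(t)=\sigma(t)N^{1/4-\delta}$, define
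\begin{equation}\label{eq:path}
B_i(t)=\diag\big(a_0bR(w_i),\ a_1b'R'(w_i),\ a_2\mathbf 1_N\big),\qquad\sigma(t)^{-1}=a_0^2b^2N+a_1^2b'^2N'+a_2^2N .
\end{equation}
The $B_i(t)$ are invertible for $0<t<1$. By the second formula in \eqref{eq:M}, $\E F(\bL)$ extends continuously to $[0,1]$. Its values at $t=0$ and $t=1$ are the two expectations in Proposition \ref{prop:gauss}, with regularization parameters $b\eta(0)$ and $b'\eta(1)$. So it suffices to show that its derivative is $O_*(N^{-\frc})$.

We have $b^2N=\sqrt N\sqrt{N/I_4}$ and $b'^2N'=\sqrt N\sqrt{N'/I_4'}$. By \eqref{eq:pure} and the definition of $\vartheta$,
\begin{align}
\sigma^{-1}-\Tr B_iB_l^*&=\sqrt N(w_i+\overline w_l)+O(1),\label{eq:q}\\
\sigma^{-1}-\Tr B_iB_l\tp&=\sqrt N\big(a_0^2\vartheta(w_i,w_l)+a_1^2\vartheta'(w_i,w_l)\big)\qquad(\bbF=\R),\label{eq:qmix}\\
\Tr B_{i_1}B_{i_2}^*B_{i_3}B_{i_4}^*&=N+O(\sqrt N).\label{eq:four}
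\end{align}
The error terms obey the same bounds after differentiation in $t$. In particular, \eqref{eq:q} shows that Lemma \ref{lem:chain} applies.

By \eqref{eq:M}, the trace $\tau_{\ba}$ of an alternating word is the trace of a product $BB^*$ or $BB^*BB^*$, in which $B$ stands for $B_j$ if the label is $(j,+)$ and for $\overline B_j$ if it is $(j,-)$. The error and its derivative are $O(N\eta^2)$. So \eqref{eq:sizes}, \eqref{eq:q} and \eqref{eq:four} show that the pure words contribute $O_*(N^{-1/2})$ to \eqref{eq:chain}.

\subsection{Mixed words}
Let $\ba\in\mathcal W_r$ be mixed, with $r\in\{2,4\}$. After a cyclic shift we have $\alpha_r=(j,+)$ and $\alpha_1=(l,-)$. Then, in each monomial of $C_{\ba}$, the vector $e=e_r$ occurs in exactly two factors. They are $y\tp T_je$ and $\tilde y\tp T_le$, where $y,\tilde y$ are spare basis vectors other than $e$. By \eqref{eq:TG},
\begin{equation}\label{eq:lin}
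y\tp T_je=y\tp(1-T_jM_j)\,We .
\end{equation}
The row vector $y\tp T_jM_j=y\tp WG_j$ is independent of the Gaussian vector $We$, and so are all the other factors of the monomial. We can therefore integrate over $We$ first.

\subsubsection*{The complex case}
Here $\E(We)(We)\tp=0$, so $C_{\ba}=0$ and the proof is complete.

\subsubsection*{The real case, near the axis}
By \eqref{eq:qmix} and Lemma \ref{lem:comp}, $\dot q_{\ba}=O(N^{1/4})$ for $r=2$. Since $\overline R=R+O(N^{-3/8})$, and likewise for $R'$, we have $\dot\tau_{\ba}=O(N^{5/8})$ for $r=4$, just as in \eqref{eq:four}. By \eqref{eq:sizes}, the mixed words contribute $O_*(N^{-1/4})$.

\subsubsection*{The real case, far from the axis}
Put $Q(t)=\sqrt N(a_0^2\vartheta+a_1^2\vartheta')$. By Lemma \ref{lem:comp}, $|Q|\asymp N|y_0|\gtrsim N^{1/2+\frc}$ and $|\dot Q|\lesssim|Q|$. By \eqref{eq:theta} and \eqref{eq:qmix}, every mixed $\bb\in\mathcal W_2$ satisfies
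\begin{equation}\label{eq:far}
|q_{\bb}|\gtrsim N^{1/2+\frc},\qquad\dot q_{\bb}/q_{\bb}=\omega+O(N^{-\frc}).
\end{equation}
Here $\omega=O(1)$ is $\dot Q/Q$ or its conjugate, and it depends only on the signs and sides of $\bb$.

Now $\E(We)(We)\tp=\sigma P_{s_1}$. By \eqref{eq:lin}, and because $M_j$ and $M_l$ vanish on the spare coordinates,
\[
\E_{We}\,(y\tp T_je)(\tilde y\tp T_le)=\sigma\,y\tp P_{s_1}\tilde y+\sigma\sum_v(y\tp T_jM_jv)(\tilde y\tp T_lM_lv),
\]
where $v$ runs over the main basis vectors on side $s_1$. Summing over the monomials gives
\begin{equation}\label{eq:loop}
\sigma^{-1}C_{\ba}=E_{\ba}+\sum_{s=1,2}\caO_{\ba^s}(M_{\alpha_r}P_{s_1}M_{\alpha_1}).
\end{equation}
Here $\ba^s$ is $\ba$ with its last side set to $s$, and $E_{\ba}$ collects the terms with $y\tp P_{s_1}\tilde y$. These have degree $r-2$. Thus $E_{\ba}=O_*(N^{-1/2})$ if $r=4$. If $r=2$, then $E_{\ba}=\E[F_{jl}-\mathbf 1_{j=l}F_j]$, where subscripts on $F$ denote partial derivatives.

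Expand the last sum in \eqref{eq:loop} by \eqref{eq:rec}. At length $r$, the word $\ba$ itself appears with coefficient $\tau_{\bb}$, where $\bb=((\alpha_1,s_1),(\alpha_r,s_r))$. We move this term to the left side, which becomes $q_{\bb}C_{\ba}$. The other word of length $r$ has coefficient $O(N\eta^2)$. The words of length $r+1$ have coefficients $O(N\eta)$, since a trace of three blocks contains a diagonal one.

For $r=4$ we stop here and bound the remainder, of length six, by \eqref{eq:sizes}. This gives $q_{\bb}C_{\ba}=O_*(N^{-1/2})$. By \eqref{eq:far},
\begin{equation}\label{eq:c4}
C_{\ba}=O_*(N^{-1-\frc})\qquad\text{for all mixed }\ba\in\mathcal W_4 .
\end{equation}
As $\dot\tau_{\ba}=O(N)$, these words contribute $O_*(N^{-\frc})$ to \eqref{eq:chain}.

For $r=2$ we have $\bb=\ba$, and we expand once more. Each resulting word of length four is mixed, and its coefficient is its own trace $\tau$. This is $O(N\eta)$ unless the word is alternating, in which case \eqref{eq:c4} applies. The remainder, of length five, is $O_*(N^{-1/4})$. Hence $q_{\ba}C_{\ba}=E_{\ba}+O_*(N^{-\frc})$, and by \eqref{eq:far},
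\[
C_{\ba}\dot q_{\ba}=\omega\,\E[F_{jl}-\mathbf 1_{j=l}F_j]+O_*(N^{-\frc}).
\]
Since $F$ is invariant under common shifts, $\sum_jF_j=\sum_{j,l}F_{jl}=0$. So the main terms vanish after summation over $j$ and $l$. This completes the proof of Proposition \ref{prop:gauss}. \qed

\section{Proof of Proposition \ref{prop:iid}}\label{sec:iid}

We return to a single sharp edge and allow $|w_i|\le N^{1/10}$. Define $M_j$ and $G_j$ as in Section \ref{sec:frame}, with $B_i=R(w_i)$, a general $N\times N$ matrix $X$, and no spare coordinates. Put
\[
\phi=N^{-1/5},\qquad Z_j=(G_j-M_j)/\phi,\qquad\Lambda=\sum_{j\in J}\sum_{c,d=1}^{2N}|(Z_j)_{cd}|^{p},\qquad p=2000 .
\]
By Corollary \ref{cor:entry}, for Ginibre $X$ the following holds with very high probability:
\begin{equation}\label{eq:Lam}
\max_iU(w_i)\le1\quad\Longrightarrow\quad\Lambda\le1/N .
\end{equation}
For $t\in[0,1]$ let $X^t$ have independent entries, each drawn from the law of $X_{ab}$ with probability $t$ and from the Ginibre law otherwise.

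\begin{lem}\label{lem:lind}
Let $H:\R^J\times\R\to\R$ be smooth and constant on $\R^J\times[1,\infty)$. Assume that its partial derivatives of orders $0$ to $3$ are $O(N^{3\delta})$. Let $\mathcal E_t$ be the event that $(\bL,\Lambda)(X^t)$ is within $N^{-1/5}$ of $\supp\nabla H$ in the maximum norm. Then for every $D$,
\[
\Big|\frac{\dd}{\dd t}\E H\big((\bL,\Lambda)(X^t)\big)\Big|\lesssim N^{-1/20}\,\P(\mathcal E_t)+N^{-D}.
\]
\end{lem}
\begin{proof}
Write $h=H(\bL,\Lambda)$, as a function of the matrix. The $t$-derivative is a sum over positions $(a,b)$. Each summand is the difference of the expectations of $h$ when that entry of $X^t$ is resampled from the two laws. Expand $h$ around the value $0$ of this entry. The terms of order at most two cancel. The third derivatives are polynomially bounded in $N$, so at a cost $O(N^{-D})$ we may assume that the old and new entries have modulus at most $N^{-1/2+\delta}$. It therefore suffices to prove the deterministic bound
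\begin{equation}\label{eq:third}
\sum_{a,b}\sup_{\tilde X}|\partial_{ab}^3h(\tilde X)|\lesssim N^{3/2-1/20}\,\mathbf 1_{\mathcal E_t}.
\end{equation}
Here $\partial_{ab}$ stands for a derivative in the real or imaginary part of the entry. The matrix $\tilde X$ differs from $X^t$ only in that entry, and by at most $2N^{-1/2+\delta}$. We regard $a$ and $b$ as coordinates on sides $1$ and $2$.

Suppose that $\partial_{ab}^3h(\tilde X)\ne0$. Then $\Lambda(\tilde X)\le1$, so at $\tilde X$ we have
\[
|(G_j)_{cd}|\le\mu_{cd}:=\phi+\max_{l\in J}\big(|(M_l)_{cd}|+|(M_l)_{dc}|\big).
\]
By \eqref{eq:M}, $\mu_{cd}\lesssim1$, $\mu_{cc}\lesssim\phi$ and $\sum_d\mu_{cd}^3\lesssim N\phi^3+m\lesssim N\phi^3$. A resolvent expansion shows that, between $\tilde X$ and $X^t$, the $L_j$ and the entries of the $G_j$ change by $O(N^{-1/2+\delta})$. So the entries of the $Z_j$ change by at most $N^{-1/4}$. Define weights, which do not depend on $a$, $b$ or $\tilde X$, by
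\[
\pi_{cd}=\sum_j\big(|(Z_j)_{cd}(X^t)|+N^{-1/4}\big)^{p-3}.
\]
H\"older's inequality gives $\sum_{c,d}\pi_{cd}\lesssim(mN^2)^{3/p}\le N^{4/p}$. Consequently $|\Lambda(X^t)-\Lambda(\tilde X)|\lesssim N^{4/p-1/4}$, and $\mathcal E_t$ occurs.

Next set $\rho_{cd}=\mu_{ab}+(\mu_{ca}\mu_{bd}+\mu_{cb}\mu_{ad})/\phi$. At $\tilde X$, for $1\le r\le3$, we claim that
\[
|\partial_{ab}^rL_j|\lesssim\mu_{ab}^r,\qquad|\partial_{ab}^r(Z_j)_{cd}|\lesssim\rho_{cd}^r,\qquad|\partial_{ab}^r\Lambda|\lesssim\sum_{c,d}\pi_{cd}\rho_{cd}^r .
\]
The first derivative is a sum of products of $r$ entries of $G=G_j$ with indices in $\{a,b\}$, which gives the first bound. A term of $\partial_{ab}^rG_{cd}$ is a product $G_{c\bullet}G_{\bullet\bullet}\cdots G_{\bullet d}$ of $r+1$ entries, with each $\bullet\in\{a,b\}$. If none of the inner entries is $G_{aa}$ or $G_{bb}$, the two outer entries are $G_{ca}G_{bd}$ or $G_{cb}G_{ad}$, and the second bound follows. Otherwise one inner entry is $O(\phi)$, and each of the other $r$ entries is at most $\rho_{cd}$, because $\mu\ge\phi$. The third bound follows from the second and from $|(Z_j)_{cd}|\le1$.

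By the chain rule and H\"older's inequality,
\[
|\partial_{ab}^3h(\tilde X)|\lesssim N^{C\delta+12/p}\Big(\mu_{ab}^3+\sum_{c,d}\pi_{cd}\rho_{cd}^3\Big).
\]
For fixed $c,d$ we have $\sum_{a,b}\mu_{ab}^3\le\sum_{a,b}\rho_{cd}^3\lesssim N^2\phi^3=N^{7/5}$. So the left side of \eqref{eq:third} is $O(N^{7/5+16/p+C\delta})$, which is enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iid}]
Take $\Xi=\chi(\Lambda)$ and apply Lemma \ref{lem:lind} to $H(\bL,\Lambda)=F(\bL)\chi(\Lambda)$. At $t=0$ the factor $\chi(\Lambda)$ can be dropped, by \eqref{eq:Lam}.
\end{proof}

\section{Proof of Proposition \ref{prop:apriori}}\label{sec:apriori}

Fix $0<\epsilon<1/20$ and let $w_*=N^\epsilon$. This point lies just outside the spectrum.

\begin{lem}\label{lem:ito}
If $X$ is Ginibre, then with very high probability $\|(A_{w_*}+X)^{-1}\|_{\HS}^2\le N^{3/2}$ and $|u(w_*)|\le N^{\epsilon/2}$.
\end{lem}
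\begin{proof}
Let $\beta_t$ be a matrix Brownian motion over $\bbF$ with $\beta_0=0$ and $\beta_1=X$. Put
\[
G=(A_{w_*}+\beta_t)^{-1},\qquad h=\brkt{GG^*},\qquad\kappa=\brkt{(GG^*)^2},\qquad S=(\kappa/N)^{1/2},
\]
and $u_t=\log|\det(1+R(w_*)\beta_t)|^2$. Then $S\le h$ and $\|G\|^2\le NS$. With $q=N^{-1/2+\epsilon}$, \eqref{eq:pure} gives $1/h_0\ge1+q$.

We have $\dd G=-G\,\dd\beta\,G+G\,\dd\beta\,G\,\dd\beta\,G$. The It\^o rules are $\dd\beta\,Y\dd\beta^*=\dd\beta^*Y\dd\beta=\brkt Y\dd t$ and $\dd\beta\,Y\dd\beta=\mathbf 1_{\bbF=\R}N^{-1}Y\tp\dd t$. The first rule produces the main terms below. We bound the terms from the second rule, and the quadratic variations, by H\"older's inequality for Schatten norms and by $\Tr(GG^*)^r\le(NS)^r$ for $r\ge2$. This gives
\begin{align*}
\dd h&=(h^2+O(S^2))\,\dd t+\dd m_1,&\dd[m_1]&\lesssim N^{-3}\Tr(GG^*)^3\,\dd t\le S^3\,\dd t,\\
\dd\kappa&=\kappa\,(4h+O(S))\,\dd t+\dd m_2,&\dd[m_2]&\lesssim N^{-3}\Tr(GG^*)^5\,\dd t\le\kappa^2S\,\dd t,\\
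\dd u_t&=O(h)\,\dd t+\dd m_3,&\dd[m_3]&\lesssim h\,\dd t,
\end{align*}
with local martingales $m_1,m_2,m_3$. It follows that $\log(\kappa/h^4)$ has drift $O(S)$ and quadratic variation rate $O(S)$. Likewise $1/h+t$ has drift $O(S^2/h^2)$ and quadratic variation rate $O(S^3/h^4)$.

Stop at the first time $\tau$ at which $t=1$, or $1/h=1-t+q/2$, or $\kappa/h^4$ reaches twice its initial value. Before $\tau$ the inverse $G$ exists and $S\lesssim h^2/\sqrt N$. Since $\int_0^\tau h^2\lesssim1/q$,
\[
\int_0^\tau S\lesssim N^{-\epsilon},\qquad\int_0^\tau\frac{S^2}{h^2}\lesssim qN^{-2\epsilon},\qquad\int_0^\tau\frac{S^3}{h^4}\lesssim q^2N^{-3\epsilon}.
\]
Also $\int_0^\tau h\lesssim\log N$. We now use the exponential martingale inequality. With very high probability, up to time $\tau$, the quantity $\log(\kappa/h^4)$ changes by $o(1)$, the quantity $1/h+t$ changes by $o(q)$, and $|u_t|\le N^{\epsilon/2}$. On this event $\tau=1$ and $Nh_1\le2N/q\le N^{3/2}$.
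\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Use Section \ref{sec:iid} with the single point $w_*$, and set
\[
\caS=\Lambda+U(w_*)^2+N^{-2\epsilon}L(w_*,\eta)^2 .
\]
For Ginibre $X$, Lemma \ref{lem:ito} gives $\caN(w_*)\lesssim N^{-2\delta}$ with very high probability. So by \eqref{eq:UN} and \eqref{eq:Lam}, $\caS(X^0)=o(1)$ with very high probability.

Let $p_l=\sup_t\P(\caS(X^t)\ge2^{-l})$. For fixed $l\ge0$, apply Lemma \ref{lem:lind} to $H=1-\chi(2^l\caS)$. On $\mathcal E_t$ we have $\caS\ge2^{-l-2}$. Hence
\[
p_l\lesssim N^{-1/20}p_{l+2}+N^{-D}.
\]
Iterating $\lceil20D\rceil$ times gives $p_7\lesssim N^{-D}$. Thus, for the IID matrix $X$, with very high probability $|U(w_*)|\le1/10$ and $|L(w_*,\eta)|\le N^\epsilon/10$. By \eqref{eq:UN} this implies $u(w_*)\ge-N^\epsilon$.

The function $e^u$ is subharmonic, so its maximum on $D_{4w_*}$ is at most a constant times its average on $D_{5w_*}$. By Lemma \ref{lem:second} and Markov's inequality, $u\le N^{3\epsilon}$ on $D_{4w_*}$ with very high probability.

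On these two events, $N^{3\epsilon}-u$ is nonnegative on $D_{4w_*}$ and at most $2N^{3\epsilon}$ at $w_*$. By the Poisson--Jensen formula it is the sum of a nonnegative harmonic function and of Green functions of this disk, one for each point of $\xi$ inside it. Each point of $\xi$ in $D_{2w_*}$ contributes $\gtrsim1$ at $w_*$, so $\xi(D_{2w_*})\lesssim N^{3\epsilon}$. The Green function of each such point has norm $O(w_*)$ in $L^2(D_{w_*})$. The remaining terms are nonnegative and harmonic in the interior of $D_{2w_*}$, so their sum is $O(N^{3\epsilon})$ on $D_{w_*}$ by Harnack's inequality. Hence $\xi(D_{w_*})+\|u\|_{L^2(D_{w_*})}\lesssim N^{4\epsilon}$. Since $\epsilon$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} A. Basak and O. Zeitouni, \emph{Outliers of random perturbations of Toeplitz matrices with finite symbols}, Probab. Theory Related Fields \textbf{178} (2020).

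\bibitem{BCG} C. Bordenave, D. Chafa\"{\i} and D. Garc\'{\i}a-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields \textbf{182} (2022); arXiv:2012.05602.

\bibitem{BS} A. Borodin and C. D. Sinclair, \emph{The Ginibre ensemble of real random matrices and its scaling limits}, Comm. Math. Phys. \textbf{291} (2009).

\bibitem{CCEJ} A. Campbell, G. Cipolloni, L. Erd\H{o}s and H. C. Ji, \emph{On the spectral edge of non-Hermitian random matrices}, arXiv:2404.17512.

\bibitem{CEJ} G. Cipolloni, L. Erd\H{o}s and H. C. Ji, \emph{Non-Hermitian spectral universality at critical points}, arXiv:2409.17030.

\bibitem{CES20} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder, \emph{Optimal lower bound on the least singular value of the shifted Ginibre ensemble}, Probab. Math. Phys. \textbf{1} (2020); arXiv:1908.01653.

\bibitem{CES21} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder, \emph{Edge universality for non-Hermitian random matrices}, Probab. Theory Related Fields \textbf{179} (2021); arXiv:1908.00969.

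\bibitem{CMSS} B. Collins, J. A. Mingo, P. \'Sniady and R. Speicher, \emph{Second order freeness and fluctuations of random matrices III. Higher order freeness and free cumulants}, Doc. Math. \textbf{12} (2007).

\bibitem{EJ} L. Erd\H{o}s and H. C. Ji, \emph{Density of Brown measure of free circular Brownian motion}, arXiv:2307.08626.

\bibitem{FN} P. J. Forrester and T. Nagao, \emph{Eigenvalue statistics of the real Ginibre ensemble}, Phys. Rev. Lett. \textbf{99} (2007).

\bibitem{Gin} J. Ginibre, \emph{Statistical ensembles of complex, quaternion, and real matrices}, J. Math. Phys. \textbf{6} (1965).

\bibitem{HS} Y. Han and Z. Song, \emph{A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices}, arXiv:2611.25547.

\bibitem{HL} J. Huang and B. Landon, \emph{Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials}, Probab. Theory Related Fields \textbf{175} (2019).

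\bibitem{KY} A. Knowles and J. Yin, \emph{Anisotropic local laws for random matrices}, Probab. Theory Related Fields \textbf{169} (2017); arXiv:1410.3516.

\bibitem{LS} J. O. Lee and K. Schnelli, \emph{Edge universality for deformed Wigner matrices}, Rev. Math. Phys. \textbf{27} (2015).

\bibitem{LZ} D.-Z. Liu and L. Zhang, \emph{Repeated erfc statistics for deformed GinUEs}, arXiv:2402.14362.

\bibitem{TV11} T. Tao and V. Vu, \emph{Random matrices: universality of local eigenvalue statistics}, Acta Math. \textbf{206} (2011).

\bibitem{TV15} T. Tao and V. Vu, \emph{Random matrices: universality of local spectral statistics of non-Hermitian matrices}, Ann. Probab. \textbf{43} (2015); arXiv:1206.1893.

\end{thebibliography}

\end{document}
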